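\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sym}{\operatorname{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\extr}{\operatorname{extr}}

\title[Optimal contraction constants on cones]{Optimal contraction constants for Markov operators on cones, beyond Hopf's oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dobrushin's ergodicity coefficient, Hopf oscillation, ordered Banach space, $f$-divergence, zonotope, Bures metric, measured relative entropy}

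\begin{document}

\begin{abstract}
Gaubert and Qu identified the contraction rate of an operator on a cone, in Hopf's oscillation seminorm, with an abstract Dobrushin coefficient. We extend their formula to vector-valued oscillations, in which the interval is replaced by an arbitrary convex body. For each body we find the best constant comparing the new rate with Dobrushin's coefficient. The planar case yields optimal bounds for $L^p$ oscillations. It also shows that, on every cone, the contraction rate of every measured $f$-divergence is at most twice Dobrushin's coefficient. The factor $2$ is optimal, and the classical factor $1$ characterizes simplicial cones in finite dimension. For quantum channels, the measured relative entropy has the same contraction rate as the Bures metric, and the optimal factor for both is $\pi/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: from Hopf's oscillation to convex Lyapunov functions}
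Let $\cX$ be a real Banach space ordered by a closed, convex, pointed and normal cone $\cC$, and fix a \emph{unit} $\unit$ in the interior of $\cC$. The \emph{states} are the elements of $\cP(\unit)=\{\sigma\in\cC^\star:\sigma(\unit)=1\}$, where $\cC^\star$ is the dual cone. Hopf's oscillation is
\[
\omega(x)=\inf\{\beta-\alpha:\ \alpha\unit\leq x\leq\beta\unit\}.
\]
Take two such spaces and a bounded linear map $T:\cX_1\to\cX_2$ with $T\unit_1\in\R\unit_2$. Write $\|T\|_H$ for its operator norm relative to $\omega$. The main theorem of Gaubert and Qu~\cite[Theorem~1.1]{GQ} states that
\begin{equation}\label{e-GQ}
\|T\|_H=\sup_{\substack{\nu,\sigma\in\extr\cP(\unit_2)\\ \nu\perp\sigma}}\ \sup_{0\leq x\leq\unit_1}(\nu-\sigma)(Tx).
\end{equation}
Here $\nu\perp\sigma$ means that $\nu-\sigma$ is a difference of two states in only one way. We call $T$ a \emph{Markov operator} if it is positive and $T\unit_1=\unit_2$. For a stochastic matrix, \eqref{e-GQ} is Dobrushin's coefficient~\cite{Dob}. Related formulas are due to Ruskai~\cite{Rus} for quantum channels and to Reeb, Kastoryano and Wolf~\cite{RKW} for finite dimensional cones. Later work treats base norm spaces~\cite{Muk} and contraction towards a projection~\cite{MA}.

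For stochastic matrices the coefficient controls much more than the oscillation. Let $f:(0,\infty)\to\R$ be convex with $f(1)=0$, and let $D_f(\nu,\sigma)=\sum_i\sigma_if(\nu_i/\sigma_i)$. Cohen et al.~\cite{CIR,CKZ} proved that, for all probability vectors $\nu,\sigma$,
\begin{equation}\label{e-cohen}
D_f(T^\star\nu,T^\star\sigma)\leq\|T\|_H\,D_f(\nu,\sigma).
\end{equation}
Thus one number bounds the decay of a whole family of Lyapunov functions.

For quantum channels, the analogue of~\eqref{e-cohen} holds for one distinguished monotone metric and fails for some others~\cite{LR,HR}. Hirche and Tomamichel~\cite{HT} proved it for the divergences obtained by integrating $\tr(\nu-r\sigma)_+$ over $r$, which include Umegaki's relative entropy. Arbitrary jointly convex divergences can be controlled by a Doeblin minorization constant (see~\cite{HGNW}), but that constant may vanish when $\|T\|_H$ is small.

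We study the extensions of the classical Lyapunov functions that are defined by measurements. They make sense on every cone and include the quantum variance, the fidelity and the measured relative entropy. We show that $\|T\|_H$ controls them all, and we determine the optimal constants. The starting point is a multidimensional form of~\eqref{e-GQ}.

\subsection{Main results}
A \emph{partition} of $\unit$, or measurement, is a finite family $a=(a_i)$ in $\cC$ with sum $\unit$. Let $B\subset\R^k$ be a convex body, that is, a compact convex set with nonempty interior. For $t\in\R^k$ and $y\in\cX$ put $ty=(t_1y,\dots,t_ky)$. The \emph{$B$-oscillation} of $x\in\cX^k$ is
\[
\omega_B(x)=\inf\Big\{r>0:\ x=\sum_i(c+rt_i)a_i,\ c\in\R^k,\ t_i\in B,\ a\text{ a partition of }\unit\Big\}.
\]
For $B=[0,1]$ this is Hopf's oscillation. Let $T$ act coordinatewise, and let $\|T\|_B$ be the least $C\geq0$ with $\omega_B(Tx)\leq C\omega_B(x)$ for all $x$.

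Pairs of states are replaced by the convex set $\cP_B(\unit)$ of affine maps $\phi:B\to\cP(\unit)$. We call $\phi$ \emph{rigid} if no other element of $\cP_B(\unit)$ has the same linear part. We also need the affine invariant
\[
\gamma(B)=\inf\Big\{\sum_j\lambda_j:\ B\subset c+\sum_j\lambda_j[0,w_j],\ c\in\R^k,\ \lambda_j\geq0,\ w_j\in B-B\Big\},
\]
where the sums are finite. It satisfies $\gamma(B)\leq k$, and its value on the Euclidean ball is
\[
\gamma_k=\sqrt\pi\,\frac{\Gamma((k+1)/2)}{\Gamma(k/2)},\qquad \gamma_1=1,\quad\gamma_2=\frac\pi2,\quad\gamma_k\sim\sqrt{\pi k/2}.
\]

\begin{theo}[Contraction rate in the $B$-oscillation]\label{th-B}
Let $T:\cX_1\to\cX_2$ be a bounded linear map with $T\unit_1=s\unit_2$, $s\in\R$, and let $B\subset\R^k$ be a convex body.
\begin{enumerate}
\item[(i)] With $a$ ranging over the partitions of $\unit_1$,
\[
\|T\|_B=s-\inf_{\substack{\phi\in\extr\cP_B(\unit_2)\\ \phi\text{ rigid}}}\ \inf_a\ \sum_i\min_{t\in B}\phi(t)(Ta_i).
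\]
The value is unchanged if $\phi$ ranges over all of $\cP_B(\unit_2)$.
\item[(ii)] We have $\|T\|_H\leq\|T\|_B\leq\gamma(B)\|T\|_H$. For every $B$, the constant $\gamma(B)$ is the smallest one valid on all cones, even among Markov operators.
\item[(iii)] If $B=-B$ and $\cX_2$ is the self-adjoint part of a unital $C^*$-algebra, then $\|T\|_B\leq\gamma_k\|T\|_H$. No smaller constant is valid for the Euclidean ball and all matrix algebras.
\end{enumerate}
\end{theo}

The hypotheses on $T$ are those of~\cite{GQ}, and the case $B=[0,1]$ of (i) is~\eqref{e-GQ}.

The next results follow from the case $k=2$. They have the form $\eta(T)\leq\min(1,c\|T\|_H)$. We call such a bound \emph{optimal} in a class of operators if, for every $\theta\in[0,1]$, the supremum of $\eta(T)$ over the operators of the class with $\|T\|_H\leq\theta$ is $\min(1,c\theta)$.

Let $1<p<\infty$ and $1/p+1/q=1$. The \emph{$L^p$ oscillation} of $x$ in the state $\sigma$ is
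\[
\|x\|_{p,\sigma}=\inf\Big\{\Big(\sum_i|t_i|^p\sigma(a_i)\Big)^{1/p}:\ x-\sum_it_ia_i\in\R\unit,\ t_i\in\R,\ a\text{ a partition of }\unit\Big\}.
\]
Replacing the $L^p$ norm of $(t_i)$ by $\max_i|t_i|$ gives $\omega(x)/2$. For a Markov operator $T$, let $\eta_p(T)$ be the least $C\geq 0$ such that $\|Tx\|_{p,\sigma}^q\leq C\|x\|_{p,T^\star\sigma}^q$ for all $x$ and $\sigma$.

\begin{theo}[Contraction rate in the $L^p$ oscillation]\label{th-p}
Let $K_p=\{(s,y):0\leq s\leq1,\ |y|\leq s^{1/q}(1-s)^{1/p}\}$. Every Markov operator satisfies
\[
\eta_p(T)\leq\min\big(1,\gamma(K_p)\|T\|_H\big),
\]
and this bound is optimal for each $p$. Moreover $\gamma(K_2)=\pi/2$, $\gamma(K_p)\leq2$, and $\gamma(K_p)\to2$ as $p\to1$ or $p\to\infty$.
\end{theo}

For $f$ as in~\eqref{e-cohen}, extend $F(u,v)=vf(u/v)$ to $\R_+^2$ by lower semicontinuity. The \emph{measured $f$-divergence} of two states is
\[
D_f(\nu,\sigma)=\sup_a\sum_iF(\nu(a_i),\sigma(a_i)).
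\]
It is the smallest extension of the classical divergence that does not increase under adjoints of Markov operators. Let $\eta_f(T)$ be the least $C\geq0$ such that $D_f(T^\star\nu,T^\star\sigma)\leq CD_f(\nu,\sigma)$ whenever $D_f(\nu,\sigma)<\infty$.

\begin{theo}[Contraction rate of $f$-divergences]\label{th-f}\leavevmode
\begin{enumerate}
\item[(i)] For every $f$ and every Markov operator, $\eta_f(T)\leq\min(1,2\|T\|_H)$. This bound is optimal for $f_0(r)=\max(0,r-2,1-2r)$.
\item[(ii)] Let $\cX_2$ be finite dimensional. Then $\eta_f(T)\leq\|T\|_H$ for all $f$ and all Markov operators into $\cX_2$ if and only if $\cC_2$ is simplicial.
\item[(iii)] Fix $f$. Then $\eta_f(T)\leq\|T\|_H$ for all Markov operators on all cones if and only if $f$ is the maximum of two affine functions.
\end{enumerate}
\end{theo}

Finally, let $\sym_n$ denote the Hermitian $n\times n$ matrices, with the positive semidefinite cone and the identity as unit. For a quantum channel, $\eta_2(T)$ is the contraction rate of the Bures metric.

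\begin{theo}[Hermitian matrices]\label{th-Q}
Let $T$ be a Markov operator into $\sym_n$. Suppose that
\begin{equation}\label{e-stieltjes}
f''(r)=\int_{[0,\infty)}\frac{dm(\zeta)}{r+\zeta}<\infty\qquad(r>0)
\end{equation}
for a nonzero positive measure $m$. Then
\[
\eta_f(T)=\eta_2(T)\leq\min\Big(1,\frac\pi2\|T\|_H\Big).
\]
The same upper bound holds for $\eta_f(T)$ when $f(r)=\frac12(\sqrt r-1)^2$. In each case the bound is optimal among unital completely positive maps into $\sym_2$.
\end{theo}

Condition~\eqref{e-stieltjes} covers $r\log r$, which gives the measured relative entropy, and $r^\alpha-1$ for $1<\alpha<2$. The function $\frac12(\sqrt r-1)^2$ gives one minus the fidelity~\cite{FC}. We do not determine the best factor valid for \emph{all} $f$ on the particular cones of positive semidefinite matrices. By Theorems~\ref{th-f} and~\ref{th-Q}, it lies between $\pi/2$ and $2$.

Section~\ref{s-pre} contains the duality results and the properties of $\gamma(B)$. Theorem~\ref{th-B} is proved in Section~\ref{s-B}. Section~\ref{s-p} reduces general convex functionals to $B$-oscillations and proves Theorem~\ref{th-p}. Theorems~\ref{th-f} and~\ref{th-Q} are proved in Sections~\ref{s-f} and~\ref{s-Q}.

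\section{Preliminaries}\label{s-pre}

\subsection{Partitions of the unit and duality}
By normality, Thompson's norm $\|x\|_T=\inf\{\alpha>0:-\alpha\unit\leq x\leq\alpha\unit\}$ is equivalent to the norm of $\cX$. In particular, positive linear forms are continuous. Also $\omega(x)=2\min_{c\in\R}\|x-c\unit\|_T$. Note that a Markov operator maps partitions to partitions.

\begin{example}
Let $\cC=\R^n_+$ and $\unit=(1,\dots,1)$. An element of $(\R^n)^k$ lists the positions of $n$ agents in $\R^k$, and $\omega_B(x)$ is the least $r$ such that they lie in a translate of $rB$. By Jensen's inequality, $\|x\|_{p,\sigma}$ is the distance from $x$ to the constants in $L^p(\sigma)$. The Markov operators from $\R^n$ to any $\cX$ are the maps $T_bx=\sum_ix_ib_i$, where $b$ is a partition. They satisfy
\begin{equation}\label{e-Tb}
\|T_b\|_H=\max_{I\subset\{1,\dots,n\}}\omega\Big(\sum_{i\in I}b_i\Big)=\frac12\max_{\nu,\sigma\in\cP(\unit)}\sum_i|\nu(b_i)-\sigma(b_i)|.
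\end{equation}
\end{example}

\begin{example}\label{ex-sym}
On $\sym_n$ we identify states with density matrices. If $x=\sum_it_ia_i$, then $\sum_it_i^2a_i-x^2=\sum_i(t_i-x)a_i(t_i-x)\geq0$, with equality for the spectral decomposition. Hence $\|x\|_{2,\sigma}^2=\sigma(x^2)-\sigma(x)^2$ is the variance.
\end{example}

\begin{example}\label{ex-aff}
For a compact convex set $K$ of finite dimension, let $\Aff(K)$ be the space of affine functions on $K$, with the pointwise order and the unit $1$. Its states are the evaluations at points of $K$.

Let $K$ be the unit ball of $\R^k$. Choose anticommuting traceless Hermitian unitaries $\Sigma_1,\dots,\Sigma_k$ of some size $N$. For $k=2$, two Pauli matrices give $N=2$. The maps
\[
J(t\mapsto\alpha+u\cdot t)=\alpha I+\sum_ju_j\Sigma_j,\qquad (Ly)(t)=\frac1N\tr\Big(y\Big(I+\sum_jt_j\Sigma_j\Big)\Big)
\]
are Markov operators $J:\Aff(K)\to\sym_N$ and $L:\sym_N\to\Aff(K)$, and $LJ$ is the identity.
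\end{example}

For $\mu\in(\cX^\star)^k$ write $\mu(y)=(\mu_1(y),\dots,\mu_k(y))$ and $t\cdot\mu=\sum_jt_j\mu_j$. For a nonempty set $Z\subset\R^k$, possibly unbounded, put
\[
h_Z(u)=\sup_{t\in Z}t\cdot u,\qquad I_Z(\mu)=\sup_a\sum_ih_Z(\mu(a_i)).
\]
On $\R^n_+$, the canonical basis is an optimal partition, because $h_Z$ is sublinear. The next lemma is a form, for general cones, of the duality of quantum detection theory~\cite{YKL}.

\begin{lemma}\label{l-dual}
If $\rho\in\cX^\star$ satisfies $\rho\geq t\cdot\mu$ for all $t\in Z$, then $I_Z(\mu)\leq\rho(\unit)$. Conversely, if $I_Z(\mu)\leq D<\infty$, there is such a $\rho$ with $\rho(\unit)=D$.
\end{lemma}
\begin{proof}
The first claim follows by summing $h_Z(\mu(a_i))\leq\rho(a_i)$.

For $x\in\cC$, let $V(x)$ be the supremum of $\sum_ih_Z(\mu(a_i))$ over finite families in $\cC$ with sum $x$. Then $V$ is positively homogeneous and superadditive, and $V\geq t\cdot\mu$ for $t\in Z$. It is finite, since $V(x)+V(c\unit-x)\leq cI_Z(\mu)$ for large $c$. As $\unit$ is an interior point, the Hahn--Banach theorem gives a linear form $\rho$ with $V(x)\leq V(\unit)+\rho(x-\unit)$ on $\cC$. Taking $x=0$ and $x=2\unit$ gives $\rho(\unit)=V(\unit)$, so $\rho\geq V$ on $\cC$. Each $\rho-t\cdot\mu$ is therefore positive, and $\rho$ is continuous. Adding a multiple of a state raises $\rho(\unit)$ to $D$.
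\end{proof}

\subsection{Extreme points of the dual ball}
Every $\phi\in\cP_B(\unit)$ can be written uniquely as
\[
\phi(t)=\rho_\phi-t\cdot\mu_\phi,\qquad \rho_\phi(\unit)=1,\quad\mu_\phi(\unit)=0.
\]
For $x\in\cX^k$ put $\langle\mu,x\rangle=\sum_j\mu_j(x_j)$. Let $U(\unit)$ be the set of sums $\sum_i(c+t_i)a_i$ with $c\in\R^k$, $t_i\in B$ and $a$ a partition. Thus $\omega_B$ is the gauge of $U(\unit)$.

\begin{prop}\label{p-ext}
For every $x\in\cX^k$ we have $\omega_B(x)=\max_{\phi\in\cP_B(\unit)}\langle\mu_\phi,x\rangle$. The maximum is attained at some $\phi$ that is extreme and rigid.
\end{prop}
\begin{proof}
Concatenating weighted partitions shows that $U(\unit)$ is convex. Some translate of $B$ contains the points $\pm\varepsilon e_j$, where $(e_j)$ is the canonical basis and $\varepsilon>0$. If $\|x_j\|_T\leq\varepsilon/k$ for all $j$, the partition formed by the elements $\frac12(\unit/k\pm x_j/\varepsilon)$ shows that $x\in U(\unit)$. So $\omega_B$ is sublinear and continuous. It is therefore the support function of the weak-star compact set
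\[
U^\circ=\{\mu:\ \langle\mu,x\rangle\leq1\text{ on }U(\unit)\}=\{\mu:\ \mu(\unit)=0,\ I_B(\mu)\leq1\}.
\]
By Lemma~\ref{l-dual}, $U^\circ=\{\mu_\phi:\phi\in\cP_B(\unit)\}$. By the Krein--Milman theorem, the maximum is attained at an extreme point $\mu_\phi$ of $U^\circ$.

Suppose that $\phi+\xi\in\cP_B(\unit)$ for some nonzero $\xi\in\cX^\star$. Take a nonconstant affine function $\ell:B\to[0,1]$. The maps $\phi+\ell\xi$ and $\phi+(1-\ell)\xi$ belong to $\cP_B(\unit)$. Their linear parts are distinct and average to that of $\phi$, which is a contradiction. So $\phi$ is rigid. If $\phi$ is the midpoint of $\phi_1,\phi_2\in\cP_B(\unit)$, then $\mu_{\phi_1}=\mu_{\phi_2}=\mu_\phi$, and rigidity gives $\phi_1=\phi_2=\phi$.
\end{proof}

\begin{rem}
The last step adapts the description of the extreme points of the dual ball of $\omega$ in~\cite[\S2.3]{GQ}.
\end{rem}

\subsection{The constant \texorpdfstring{$\gamma(B)$}{gamma(B)}}
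Call a finite family $u=(u_i)$ of nonzero vectors of $\R^k$ \emph{balanced} if $\sum_iu_i=0$. For such a family put
\[
h(u)=\sum_ih_B(u_i),\qquad g_u(w)=\frac12\sum_i|u_i\cdot w|=\sum_i(u_i\cdot w)_+.
\]
If $u$ is nonempty, then $h(u)>0$, because $B$ has an interior point.

\begin{prop}\label{p-gamma}
With $u$ ranging over the nonempty balanced families,
\begin{equation}\label{e-gamma}
\gamma(B)=\sup_u\frac{h(u)}{\max_{B-B}g_u}.
\end{equation}
Moreover $\gamma(B)\leq k$, with equality for simplices and cross-polytopes, and $\gamma(B)=\gamma_k$ for ellipsoids.
\end{prop}
\begin{proof}
Put $W=B-B$. As in Auerbach's lemma, choose $w_1,\dots,w_k\in W$ with largest determinant in absolute value. By Cramer's rule, the coordinates of every $w\in W$ in this basis lie in $[-1,1]$. So $B$ lies in a translate of $\sum_j[0,w_j]$, and $\gamma(B)\leq k$.

Let $\gamma'$ be the supremum in~\eqref{e-gamma}. If $B\subset c+\sum_j\lambda_j[0,w_j]$, then
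\begin{equation}\label{e-zono}
h_B(v)\leq c\cdot v+\sum_j\lambda_j(v\cdot w_j)_+\qquad(v\in\R^k).
\end{equation}
Summing over $v=u_i$ gives $\gamma'\leq\gamma(B)$.

For the converse, define on the continuous functions on $W$
\[
Q(\psi)=\inf_u\big(\gamma'\max_W(\psi+g_u)-h(u)\big),
\]
where the empty family is allowed. Families can be concatenated and rescaled, so $Q$ is sublinear. Also $\gamma'\min\psi\leq Q(\psi)\leq\gamma'\max\psi$. A linear minorant of $Q$ is thus a positive measure $m$ on $W$ of mass $\gamma'$. Since $Q(-g_u)\leq-h(u)$, we have $\int g_u\,dm\geq h(u)$.

Put $d(v)=\frac12\int|v\cdot w|\,dm(w)-h_B(v)$. We have just shown that $\sum_id(u_i)\geq0$ whenever $\sum_iu_i=0$. Hence $v\mapsto\inf\{\sum_id(v_i):\sum_iv_i=v\}$ is a finite sublinear minorant of $d$, and so $d$ has a linear minorant. This means that, for some $c\in\R^k$,
\begin{equation}\label{e-zonoid}
h_B(v)\leq c\cdot v+\frac12\int|v\cdot w|\,dm(w)\qquad(v\in\R^k).
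\end{equation}
Replace $m$ by a nearby finitely supported measure, and absorb the error by adding small masses at $w_1,\dots,w_k$. Since $\frac12|v\cdot w|$ is the support function of a translate of $[0,w]$, we find that $\gamma(B)$ is at most the mass of $m$. This proves~\eqref{e-gamma}.

For a simplex, the gradients of the barycentric coordinates give the ratio $k$ in~\eqref{e-gamma}. For the unit ball of $\ell_1^k$, so does the family $(\pm e_j)$. Finally, let $\vartheta$ be uniformly distributed on the unit sphere. Then
\begin{equation}\label{e-sphere}
|v|=\gamma_k\,\mathbb{E}|\vartheta\cdot v|.
\end{equation}
For the unit ball this is~\eqref{e-zonoid}, with $m$ equal to $\gamma_k$ times the law of $2\vartheta$. Conversely, averaging~\eqref{e-zono} over $v=\vartheta$ and using $|w_j|\leq2$ gives $\gamma_k\leq\sum_j\lambda_j$.
\end{proof}

\begin{rem}
When $B=-B$, the right side of~\eqref{e-gamma} is the $1$-summing constant of $(\R^k,h_B)$, and the proof is Pietsch's domination argument. The Euclidean value is classical~\cite{Gor}. Bluhm, Jen\v{c}ov\'a and Nechita~\cite{BJN} met the same constants in their study of incompatible measurements on cones.
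\end{rem}

\section{The operator norm induced by a convex body}\label{s-B}

\begin{proof}[Proof of Theorem~\ref{th-B}]
(i) We have $\|T\|_B=\sup_{x\in U(\unit_1)}\omega_B(Tx)$. Apply Proposition~\ref{p-ext}, exchange the suprema, and use $\mu_\phi(T\unit_1)=0$. This gives
\begin{equation}\label{e-formula}
\|T\|_B=\sup_\phi\sup_a\sum_ih_B(\mu_\phi(Ta_i)),
\end{equation}
whether $\phi$ ranges over $\cP_B(\unit_2)$ or only over its rigid extreme points. Now $h_B(\mu_\phi(y))=\rho_\phi(y)-\min_{t\in B}\phi(t)(y)$ and $\sum_i\rho_\phi(Ta_i)=s$, which proves (i).

(ii) For the first inequality, take $w$ on the boundary of $B-B$, and $v$ with $v\cdot w=1=h_{B-B}(v)$. We claim that $\omega_B(wy)=\omega(y)$ for all $y$. Writing $w$ as a difference of two points of $B$, and using a partition with two elements, gives $\leq$. Taking the scalar product of a representation of $wy$ with $v$ gives $\geq$. Hence $\|T\|_H\leq\|T\|_B$.

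For the second inequality, fix $\phi$ and $a$. The nonzero vectors among the $u_i=\mu_\phi(Ta_i)$ form a balanced family. If $w\in B-B$, then $w\cdot\mu_\phi$ is a difference of two states. Let $x\in[0,\unit_1]$ be the sum of the $a_i$ with $u_i\cdot w>0$. Then
\[
g_u(w)=(w\cdot\mu_\phi)(Tx)\leq\omega(Tx)\leq\|T\|_H.
\]
By~\eqref{e-gamma} and~\eqref{e-formula}, $\|T\|_B\leq\gamma(B)\|T\|_H$.

To see that $\gamma(B)$ is the best constant, let $u$ be a nonempty balanced family. The functions
\begin{equation}\label{e-extremal}
b_i(t)=\frac{h_B(u_i)-u_i\cdot t}{h(u)}
\end{equation}
form a partition in $\Aff(B)$, and each of them vanishes somewhere on $B$. Take for $\phi(t)$ the evaluation at $t$, and for $a$ the canonical basis. Part (i) gives $\|T_b\|_B=1$. By~\eqref{e-Tb}, $\|T_b\|_H=\max_{B-B}g_u/h(u)$, which can be made arbitrarily close to $1/\gamma(B)$.

(iii) Fix $\phi$ and write $\rho=\rho_\phi$, $\mu=\mu_\phi$. Since $B=-B$, the form $\rho$ is a state and $\rho\pm t\cdot\mu\geq0$ for $t\in B$. Splitting $y\in\cX_2$ into its positive and negative parts gives
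\[
|t\cdot\mu(y)|\leq\rho(|y|)\leq\rho(y^2)^{1/2}\qquad(t\in B).
\]
Consider the real Hilbert space defined by the quadratic form $\rho(y^2)$. In it, the forms $t\cdot\mu$ with $t\in B$ are represented by vectors of norm at most $1$, which span a subspace of dimension at most $k$. Project orthogonally onto this subspace and embed it isometrically in $\R^k$. We obtain a linear map $R:\cX_2\to\R^k$ with
\[
h_B(\mu(y))\leq|Ry|\leq\|y\|_T,\qquad R\unit_2=0.
\]
In particular $|Ry|\leq\omega(y)/2$. Given a partition $a$ and a unit vector $\vartheta$, choose signs so that $x=\sum_i\pm a_i$ satisfies $\vartheta\cdot RTx=\sum_i|\vartheta\cdot RTa_i|$. Since $\omega(x)\leq2$, this sum is at most $\|T\|_H$. Averaging with~\eqref{e-sphere} gives $\sum_i|RTa_i|\leq\gamma_k\|T\|_H$, and we conclude by~\eqref{e-formula}.

Markov operators increase neither $\omega$ nor $\omega_B$. For the ball, Example~\ref{ex-aff} therefore shows that $JT_b$ and $T_b=LJT_b$ have the same two norms. So $\gamma_k$ cannot be lowered.
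\end{proof}

\begin{rem}
For $B=[0,1]$, the map $\phi$ is a pair of states $(\nu,\sigma)$. It is extreme when both states are, and rigid when $\nu\perp\sigma$. Since $h_B(v)=v_+$, formula~\eqref{e-formula} is then~\eqref{e-GQ}.
\end{rem}

\begin{rem}
For symmetric $B$, the dependence on $k$ separates three kinds of cones. If $\cC_2=\R^n_+$, bounding a circumradius by a diameter gives $\|T\|_B\leq2\|T\|_H$. On matrix algebras the largest ratio is $\gamma_k\sim\sqrt{\pi k/2}$. On general cones it is $k$, by the example of the cross-polytope.
\end{rem}

\section{Contraction rate in the \texorpdfstring{$L^p$}{Lp} oscillation}\label{s-p}

\subsection{Reduction to a convex body}
From now on $T$ is a Markov operator. The next lemma turns a possibly unbounded set $Z$ into a bounded set of states of no larger dimension.

\begin{lemma}\label{l-red}
Let $0\in Z\subset\R^k$, and let $\mu\in(\cX_2^\star)^k$ satisfy $h_Z(\mu(\unit_2))=0$.
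\begin{enumerate}
\item[(a)] Let $\rho\geq t\cdot\mu$ for all $t\in Z$, with $D=\rho(\unit_2)>0$. Define the states
\[
\rho_t=\frac{\rho-t\cdot\mu}{D-t\cdot\mu(\unit_2)}\qquad(t\in Z).
\]
If they all lie in $\phi(B)$, for a convex body $B$ and some $\phi\in\cP_B(\unit_2)$, then $I_Z(T^\star\mu)\leq D\|T\|_B$.
\item[(b)] If $I_Z(\mu)<\infty$, then $I_Z(T^\star\mu)\leq\min(1,k\|T\|_H)\,I_Z(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The denominator of $\rho_t$ is at least $D$. So, for $y\in\cC_2$ and $t\in Z$,
\[
t\cdot\mu(y)\leq\rho(y)-D\rho_t(y)\leq\rho(y)-D\min_{t'\in B}\phi(t')(y).
\]
Take the supremum over $t$, sum over $y=Ta_i$, and apply Theorem~\ref{th-B}(i).

(b) We have $I_Z(T^\star\mu)\leq I_Z(\mu)$, because $T$ maps partitions to partitions. So we may assume $D=I_Z(\mu)>0$. Take $\rho$ from Lemma~\ref{l-dual}. The states in the linear span of $\rho,\mu_1,\dots,\mu_k$ form a compact convex set of dimension at most $k$, which contains every $\rho_t$. This set is an affine image of a convex body $B\subset\R^k$. Apply (a), together with $\|T\|_B\leq k\|T\|_H$.
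\end{proof}

\begin{rem}\label{r-erase}
For a partition $b$ and $0\leq\lambda\leq1$, let $b^\lambda$ be the partition formed by the $\lambda b_i$ and $(1-\lambda)\unit_2$. Then $\|T_{b^\lambda}\|_H=\lambda\|T_b\|_H$. For $Z$ and $\mu$ as in Lemma~\ref{l-red}, also $I_Z(T_{b^\lambda}^\star\mu)=\lambda I_Z(T_b^\star\mu)$. To prove that one of our bounds $\eta\leq\min(1,c\|T\|_H)$ is optimal, it thus suffices to find partitions with $\eta(T_b)=1$ and $\|T_b\|_H$ arbitrarily close to $1/c$.
\end{rem}

\subsection{The optimal constant}
Let $Z_p=\{(qt,-(q-1)|t|^p):t\in\R\}$, so that $h_{Z_p}(u,v)=|u|^q/v^{q-1}$ for $v>0$. For a state $\sigma$ and a form $\xi$ with $\xi(\unit)=0$, put $N_p(\xi,\sigma)=I_{Z_p}(\xi,\sigma)$.

Concatenating partitions shows that $\|\cdot\|_{p,\sigma}$ is a seminorm, and it is bounded by $\|\cdot\|_T$. By H\"older's inequality and its converse, $N_p(\xi,\sigma)^{1/q}$ is the dual norm of $\xi$. By the Hahn--Banach theorem, $\eta_p(T)$ is therefore the least $C\geq0$ such that
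\begin{equation}\label{e-dualp}
N_p(T^\star\xi,T^\star\sigma)\leq C\,N_p(\xi,\sigma)\quad\text{whenever }N_p(\xi,\sigma)<\infty.
\end{equation}
In particular $\eta_p(T)\leq1$.

\begin{proof}[Proof of Theorem~\ref{th-p}]
Suppose that $N_p(\xi,\sigma)\leq1$. By Lemma~\ref{l-dual}, some state $\rho$ satisfies
\begin{equation}\label{e-power}
\rho-qt\,\xi+(q-1)|t|^p\sigma\geq0\qquad(t\in\R).
\end{equation}
Put $\kappa=q(q-1)^{-1/p}$ and $\phi(s,y)=s\rho+(1-s)\sigma-\kappa y\,\xi$. The state obtained by normalizing~\eqref{e-power} is $\phi(s,y)$, where
\[
s=\frac1{1+(q-1)|t|^p},\qquad y=\operatorname{sign}(t)\,s^{1/q}(1-s)^{1/p}.
\]
As $t$ runs over $\R$, the point $(s,y)$ runs over the boundary of $K_p$ with the origin removed. Hence $\phi\in\cP_{K_p}(\unit_2)$. Lemma~\ref{l-red}(a) and Theorem~\ref{th-B}(ii) give $N_p(T^\star\xi,T^\star\sigma)\leq\gamma(K_p)\|T\|_H$.

For optimality, take $\cX_2=\Aff(K_p)$, and define $\rho,\sigma,\xi$ by requiring $\phi(s,y)$ to be the evaluation at $(s,y)$. Then~\eqref{e-power} holds, so $N_p(\xi,\sigma)\leq1$. Choose a balanced family $u$ that nearly attains~\eqref{e-gamma} for $K_p$. After a small rotation, no $u_i$ is parallel to the $s$-axis. The only outer normal direction of $K_p$ at the origin is $(-1,0)$. So each function $b_i$ in~\eqref{e-extremal} vanishes at a boundary point other than the origin. In other words, for some $t$, the form in~\eqref{e-power} vanishes at $b_i$. Thus
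\[
N_p(T_b^\star\xi,T_b^\star\sigma)\geq\sum_i\rho(b_i)=1.
\]
So $\eta_p(T_b)=1$, while $\|T_b\|_H$ is close to $1/\gamma(K_p)$. Remark~\ref{r-erase} applies.

Finally, $K_2$ is a disc, and $K_p$ tends to a triangle as $p\to1$ or $p\to\infty$. By~\eqref{e-gamma}, $\gamma$ is lower semicontinuous for the Hausdorff distance. The statements about $\gamma(K_p)$ now follow from Proposition~\ref{p-gamma}.
\end{proof}

\section{Contraction rate of \texorpdfstring{$f$}{f}-divergences}\label{s-f}

\subsection{The factor two}
Adding a multiple of $r-1$ to $f$ does not change $D_f$, so we assume $f\geq0$. Let $Z_f$ be the set of $(\alpha,\beta)$ such that $\alpha r+\beta\leq f(r)$ for all $r>0$. Then $0\in Z_f$, and $F=h_{Z_f}$ on $\R^2_+$. Hence $D_f=I_{Z_f}$ on pairs of states, and $h_{Z_f}(1,1)=0$.

\begin{lemma}\label{l-three}
Let $b=(b_0,b_1,b_2)$ be a partition, and let $\rho_0,\rho_1,\rho_2$ be states with $\rho_i(b_i)=0$. If $\rho_1+\rho_2\geq3\varepsilon\rho_0$ for some $\varepsilon>0$, then $\eta_{f_0}(T_b)=1$.
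\end{lemma}
\begin{proof}
The forms
\[
\nu=\tfrac{1+\varepsilon}3(\rho_1+2\rho_2)-\varepsilon\rho_0,\qquad
\sigma=\tfrac{1+\varepsilon}3(2\rho_1+\rho_2)-\varepsilon\rho_0
\]
are states. They satisfy
\[
\nu-2\sigma=\varepsilon\rho_0-(1+\varepsilon)\rho_1,\qquad \sigma-2\nu=\varepsilon\rho_0-(1+\varepsilon)\rho_2.
\]
Since $\varepsilon\rho_0$ dominates these two forms and $0$, we have $D_{f_0}(\nu,\sigma)\leq\varepsilon$. On the other hand,
\[
D_{f_0}(T_b^\star\nu,T_b^\star\sigma)\geq(\nu-2\sigma)(b_1)+(\sigma-2\nu)(b_2)=\varepsilon\rho_0(b_1+b_2)=\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-f}(i)]
The bound is Lemma~\ref{l-red}(b) with $k=2$.

For optimality, let $1/2<\theta<1$. Let $K$ be the hexagon of probability vectors in $\R^3$ whose entries are all at most $\theta$. The coordinate functions form a partition $b$ in $\Aff(K)$, and $\|T_b\|_H=\theta$ by~\eqref{e-Tb}. Let $\rho_i$ be the point of $K$ whose $i$th entry is $0$ and whose other entries are $1/2$. The midpoint $(1/2,1/4,1/4)$ of $\rho_1$ and $\rho_2$ lies in the relative interior of $K$. So Lemma~\ref{l-three} gives $\eta_{f_0}(T_b)=1$. Let $\theta\to1/2$ and use Remark~\ref{r-erase}.
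\end{proof}

\begin{rem}
Since $\|\cdot\|_H$ is submultiplicative, the constants of Theorems~\ref{th-B}--\ref{th-Q} are paid only once along a trajectory. For example, $\eta_f(T_N\cdots T_1)\leq2\prod_j\|T_j\|_H$. Any exponential rate established for Hopf's oscillation, such as the rates for linear Markov flows in~\cite[\S5]{GQ}, therefore holds for all the functionals considered here.
\end{rem}

\subsection{When the factor is one}

\begin{proof}[Proof of Theorem~\ref{th-f}(ii)]
If $\cC_2$ is simplicial, we may identify it with $\R^n_+$ and $\unit_2$ with $(1,\dots,1)$. For each partition $a$ of $\unit_1$, the map $TT_a$ is a stochastic matrix with $\|TT_a\|_H\leq\|T\|_H$. Apply~\eqref{e-cohen} and take the supremum over $a$.

Conversely, assume the inequality, with $\dim\cX_2\geq2$. By a \emph{face} we mean here a set $\cC_2\cap\ker\rho$, where $\rho$ is a state. Every boundary point of $\cC_2$ lies in a maximal face, and maximal faces are nonzero. Let $\R_+y$ be a face, with $\|y\|_T=1$. Fix a state $\sigma_y$ with $\sigma_y(y)=1$.

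We claim that $\sigma_y$ vanishes on every maximal face $E$ that does not contain $y$. Take $x$ in the relative interior of $E$, with $\|x\|_T=1$. A state vanishing at $x+y$ would vanish on $E$ and at $y$, contrary to maximality. So $x+y$ is interior, and $\omega(x+y)<c$, where $c=\|x+y\|_T$. Consider the partition
\[
b=\big(\unit_2-(x+y)/c,\ x/c,\ y/c\big).
\]
Let $\rho_0$ be a state with $\rho_0(x+y)=c$. Let $\rho_1$ and $\rho_2$ be states defining the faces $E$ and $\R_+y$. Then $\rho_1+\rho_2$ is strictly positive on $\cC_2\setminus\{0\}$, so it dominates a positive multiple of $\rho_0$. By Lemma~\ref{l-three} and~\eqref{e-Tb},
\[
1=\eta_{f_0}(T_b)\leq\|T_b\|_H=\max\big(\omega(x+y)/c,\ 1/c\big).
\]
Hence $c\leq1$, which forces $\sigma_y(x)=0$. This proves the claim.

Now let $z$ be an interior point, and let $s$ be maximal with $z-sy\in\cC_2$. A maximal face containing $z-sy$ cannot contain $y$, since it does not contain $z$. The claim gives $s=\sigma_y(z)$. By density, $z-\sigma_y(z)y\in\cC_2$ for every $z\in\cC_2$. It follows that $\sigma_y$ vanishes on every extreme ray other than $\R_+y$. The exposed rays of $\cC_2$ are therefore linearly independent. By Straszewicz's theorem~\cite[\S18]{Roc}, $\cC_2$ is the closed convex hull of its exposed rays, so it is simplicial.
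\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-f}(iii)]
If $f$ is the maximum of two affine functions, we may assume that $f(r)=(\alpha r+\beta)_+$ with $\alpha+\beta\leq0$. Apply Lemma~\ref{l-red}(b) with $k=1$, $Z=\{0,1\}$ and $\mu=\alpha\nu+\beta\sigma$.

Otherwise, $f$ has three points of differentiability $r_1,r_2,r_3$ with distinct derivatives. Add points $r_4<1<r_5$, and choose a positive probability vector $v\in\R^5$ with $\sum_iv_ir_i=1$. Let $V$ be the closed cone of nonnegative functions on $(0,\infty)$ of the form $\psi(r)=\lambda f(r)+\alpha r+\beta$, with $\lambda\geq0$. A nonzero $\psi\in V$ vanishes at no more than one of $r_1,r_2,r_3$. Indeed, $\psi(r_i)=0$ forces $\lambda f'(r_i)+\alpha=0$.

Put $\hat\psi=(v_i\psi(r_i))_i\in\R^5$, and let $K$ be the set of probability vectors of the form $\hat\psi$ with $\psi\in V$. This set is compact and convex, and no two of its points have disjoint supports. By~\eqref{e-Tb}, the coordinate partition $b$ in $\Aff(K)$ has $\|T_b\|_H<1$.

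Identify $\Aff(K)^\star$ with the linear span of $K$, so that $T_b^\star$ is the inclusion in $\R^5$. Let $\nu=(v_ir_i)_i$, $\sigma=v$ and $\rho=\hat f$. For $(\alpha,\beta)\in Z_f$, the vector $\rho-\alpha\nu-\beta\sigma$ lies in $\R_+K$. By Lemma~\ref{l-dual},
\[
D_f(\nu,\sigma)\leq\sum_iv_if(r_i)=D_f(T_b^\star\nu,T_b^\star\sigma).
\]
The right side is positive, so $\eta_f(T_b)=1$.
\end{proof}

\section{Application to Hermitian matrices}\label{s-Q}

Let $\cX_2=\sym_n$. By Example~\ref{ex-sym}, $N_2(\cdot,\sigma)$ is the quadratic form dual to the variance. This is the quantum Fisher information, which defines the Bures metric. We first record two facts about $\eta_2$.

\begin{lemma}\label{l-var}
Let $T$ be a Markov operator into $\sym_n$.
\begin{enumerate}
\item[(a)] Let $S,X\in\sym_n$ with $S\geq0$ and $\tr SX=0$. For every partition $a$ of $\unit_1$,
\[
\sum_i\sup_{t\in\R}\tr\Big(\big(XSX-(X-t)S(X-t)\big)Ta_i\Big)\leq\eta_2(T)\tr(XSX).
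\]
\item[(b)] If $f$ is $C^2$ near $1$ and $f''(1)>0$, then $\eta_f(T)\geq\eta_2(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $\tr S=1$. Put $\xi=\frac12(XS+SX)$, which has trace zero. Then
\[
XSX-(X-t)S(X-t)=2t\xi-t^2S.
\]
So the left side of the inequality is at most $N_2(T^\star\xi,T^\star S)$. Lemma~\ref{l-dual}, with $\rho=XSX$, gives $N_2(\xi,S)\leq\tr(XSX)$. Apply~\eqref{e-dualp}.

(b) Let $\sigma$ be a positive definite state and let $\tr\xi=0$. The ratios $\xi(y)/\sigma(y)$ are bounded over nonzero $y\geq0$. Hence
\[
D_f(\sigma+\varepsilon\xi,\sigma)=\big(\tfrac12f''(1)+o(1)\big)\varepsilon^2N_2(\xi,\sigma),
\]
and the same holds after applying $T^\star$. This gives~\eqref{e-dualp} with $C=\eta_f(T)$. For singular $\sigma$, apply this to $(1-\delta)\xi$ and $(1-\delta)\sigma+\delta I/n$. Then let $\delta\to0$, using convexity of $N_2$ on the right and lower semicontinuity on the left.
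\end{proof}

To prove $\eta_f\leq\eta_2$, we write the supporting forms of $D_f$ as an integral of the centred quadratic expressions in Lemma~\ref{l-var}(a).

\begin{proof}[Proof of Theorem~\ref{th-Q}]
By the regularization just used, it suffices to treat distinct positive definite states $\nu,\sigma$. Assume first that~\eqref{e-stieltjes} holds, and normalize $f$ so that $f'(1)=0$. For $r>0$ put
\[
z_r=f'(r)\nu+(f(r)-rf'(r))\sigma.
\]
Then $z_1=0$, and $F(\nu(y),\sigma(y))=\sup_r\tr(z_ry)$ for $y\geq0$. Differentiating in $r$ gives
\begin{equation}\label{e-z}
z_r'=f''(r)(\nu-r\sigma),\qquad z_r''=-\int\frac{\nu+\zeta\sigma}{(r+\zeta)^2}\,dm(\zeta).
\end{equation}

\emph{Step 1: choice of a basis.} Take $\delta>0$ with $\delta\sigma<\nu<\delta^{-1}\sigma$. Let $H$ maximize
\[
\tr\big(\nu f'(H)\big)+\tr\big(\sigma(f(H)-Hf'(H))\big)
\]
over $\delta I\leq H\leq\delta^{-1}I$. Work in an orthonormal eigenbasis of $H$, with eigenvalues $h_i$. The objective equals $\sum_i(z_{h_i})_{ii}$. By~\eqref{e-z}, $h_i=\nu_{ii}/\sigma_{ii}\in(\delta,\delta^{-1})$. So the maximum is
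\[
D_0=\sum_i\sigma_{ii}f(\nu_{ii}/\sigma_{ii})\leq D_f(\nu,\sigma),
\]
and it is attained at an interior point. The derivative of a matrix function at $H$ acts entrywise by first divided differences~\cite[Chapter~V]{Bha}. Stationarity therefore says that, for all $i,j$, the divided difference of $r\mapsto(z_r)_{ij}$ at $(h_i,h_j)$ is zero.

\emph{Step 2: a positive representation.} For $\lambda\geq0$ put
\[
R_\lambda=(H+\lambda)^{-1},\qquad A_\lambda=\int_{[0,\lambda]}(\nu+\zeta\sigma)\,dm(\zeta)\geq0,
\]
and define
\[
P_r=\int_0^\infty\frac{(H-r)R_\lambda A_\lambda R_\lambda(H-r)}{r+\lambda}\,d\lambda.
\]
The integrand and its first two derivatives in $r$ are $O(\|A_\lambda\|(1+\lambda)^{-3})$, locally uniformly in $r$. This bound is integrable by~\eqref{e-stieltjes}.

Since $(H-r)R_\lambda=I-(r+\lambda)R_\lambda$, the integrand is $A_\lambda/(r+\lambda)$ plus an affine function of $r$. Hence
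\[
P_r''=\int_0^\infty\frac{2A_\lambda}{(r+\lambda)^3}\,d\lambda=-z_r'',
\]
so $P_r+z_r$ is affine in $r$. The entry $(P_r)_{ij}$ is $(h_i-r)(h_j-r)$ times a smooth function. Its divided difference at $(h_i,h_j)$ thus vanishes, like that of $(z_r)_{ij}$. So $P_r+z_r$ is constant. Using $z_1=0$ and $(P_{h_i})_{ii}=0$, we get
\begin{equation}\label{e-P}
z_r=P_1-P_r,\qquad \tr P_1=D_0.
\end{equation}

\emph{Step 3: centring.} Define
\[
S_\lambda=(H+\lambda)\Big(\int_0^\lambda R_sA_sR_s\,ds\Big)(H+\lambda)\geq0,\qquad X_\lambda=R_\lambda-\frac1{1+\lambda}.
\]
Since $(r+s)^{-1}=\int_s^\infty(r+\lambda)^{-2}d\lambda$, Fubini's theorem gives
\begin{equation}\label{e-mix}
P_r=\int_0^\infty\Big(R_\lambda-\frac1{r+\lambda}\Big)S_\lambda\Big(R_\lambda-\frac1{r+\lambda}\Big)\,d\lambda.
\end{equation}
Put $w(\lambda)=\int(\lambda-\zeta)_+\,dm(\zeta)$. From $\nu_{ii}=h_i\sigma_{ii}$ we compute
\[
(S_\lambda)_{ii}=(h_i+\lambda)^2\int_{[0,\lambda]}\sigma_{ii}(h_i+\zeta)\Big(\frac1{h_i+\zeta}-\frac1{h_i+\lambda}\Big)dm(\zeta)=w(\lambda)(h_i+\lambda)\sigma_{ii}.
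\]
Thus $\tr S_\lambda=(1+\lambda)w(\lambda)$ and $\tr S_\lambda R_\lambda=w(\lambda)$. Therefore $\tr S_\lambda X_\lambda=0$.

By~\eqref{e-P} and~\eqref{e-mix}, $z_r$ is the integral over $\lambda$ of $X_\lambda S_\lambda X_\lambda-(X_\lambda-t)S_\lambda(X_\lambda-t)$, with $t=\frac1{r+\lambda}-\frac1{1+\lambda}$. Move the supremum over $r$ inside the integral and apply Lemma~\ref{l-var}(a). For every partition $a$ we obtain
\[
\sum_iF(\nu(Ta_i),\sigma(Ta_i))\leq\eta_2(T)\int_0^\infty\tr(X_\lambda S_\lambda X_\lambda)\,d\lambda=\eta_2(T)D_0\leq\eta_2(T)D_f(\nu,\sigma).
\]
With Lemma~\ref{l-var}(b), this proves $\eta_f(T)=\eta_2(T)$. The upper bound is Theorem~\ref{th-p} with $p=2$.

\emph{Step 4: the fidelity.} Let $f(r)=\frac12(\sqrt r-1)^2$. Then $F=h_Z$ on $\R_+^2$, where $Z=\{\frac12(1-1/t,1-t):t>0\}$. Following~\cite{FC}, take $G>0$ with $\nu=G\sigma G$, and put $P_t=(G-t)\sigma(G-t)/(2t)\geq0$. Then
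\[
P_1-P_t=\tfrac12\big((1-1/t)\nu+(1-t)\sigma\big).
\]
Measuring in an eigenbasis of $G$ shows that $0<\tr P_1\leq D_f(\nu,\sigma)$.

The linear map $\Theta\mapsto\sum_{j,l=0}^1\Theta_{jl}G^j\sigma G^l$ sends real positive semidefinite $2\times2$ matrices to positive semidefinite matrices, and every $P_t$ is such an image. The matrix $(\tr G^{j+l}\sigma)_{j,l}$ is positive definite, because $G$ is not scalar. So the $\Theta\geq0$ whose image has trace one form a filled ellipse. Lemma~\ref{l-red}(a), with $\rho=P_1$, and Theorem~\ref{th-B}(ii) give $\eta_f(T)\leq\frac\pi2\|T\|_H$.

\emph{Step 5: optimality.} The operators showing optimality in Theorem~\ref{th-p} for $p=2$ map some $\R^d$ to the affine functions on a disc. Compose them on the left with $J$ from Example~\ref{ex-aff}, and on the right with the map $\sym_d\to\R^d$ that extracts the diagonal. The first of these has a Markov left inverse and the second a Markov right inverse, so $\eta_2$ and $\|\cdot\|_H$ are unchanged. The resulting unital map into $\sym_2$ factors through a commutative algebra, so it is completely positive. Lemma~\ref{l-var}(b) transfers optimality from $\eta_2$ to each $\eta_f$ in the statement.
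\end{proof}

\begin{rem}
For $f(r)=r\log r$, the maximization in Step~1 is the variational expression for the measured relative entropy studied by Berta, Fawzi and Tomamichel~\cite{BFT}. For stochastic matrices, $\eta_f=\eta_2$ is due to Choi, Ruskai and Seneta~\cite{CRS}. Hirche and Tomamichel~\cite{HT} proved a similar equality for their divergences, with the Kubo--Mori metric in place of the Bures metric. For that metric the factor is $1$, whereas for the Bures metric it is $\pi/2$.
\end{rem}

The variance bound also has a form, similar to Kadison's inequality, in which no state appears.

\begin{coro}
Let $T:\sym_d\to\sym_n$ be a Markov operator. For every $x\in\sym_d$ there is $c\in\R$ such that
\[
(Tx-cI)^2\leq\frac\pi2\,\|T\|_H\,T(x^2).
\]
The constant $\pi/2$ cannot be lowered.
\end{coro}
\begin{proof}
Put $C=\frac\pi2\|T\|_H$. By Theorem~\ref{th-p} and Example~\ref{ex-sym}, for each state $\sigma$, the quantity $\sigma\big((Tx-cI)^2-CT(x^2)\big)$ is nonpositive at $c=\sigma(Tx)$. It is affine in $\sigma$ and convex in $c\in[-\|x\|_T,\|x\|_T]$. The minimax theorem gives a single $c$ that works for all $\sigma$.

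Conversely, suppose the inequality holds with $C'$ in place of $C$. Applying it to $x-\sigma(Tx)I$ and evaluating at $\sigma$ gives $\eta_2(T)\leq C'$. So the constant is sharp by Theorem~\ref{th-Q}.
\end{proof}

\end{document}
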